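\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}[1]{\textup{\textsf{#1}}}
\newcommand{\CEP}{\cc{C$_=$P}}
\newcommand{\SP}{\cc{\#P}}
\newcommand{\GapP}{\cc{GapP}}
\newcommand{\PP}{\cc{PP}}
\newcommand{\PH}{\cc{PH}}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\ma}{ma}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\per}{per}

\title{Completeness of counting coincidence problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How hard is it to tell whether two posets of dimension two have equally
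many linear extensions? What about the numbers of matchings of two planar
bipartite graphs? Chan and Pak showed that these and five other
coincidence problems lie outside the polynomial hierarchy unless it
collapses. We determine their exact complexity: all seven are
$\CEP$-complete under many-one reductions, and the corresponding comparison
problems are $\PP$-complete. The same holds for bases of bicircular
matroids and for three-dimensional domino tilings. The main tool is a
criterion which turns a hardness proof by interpolation into a many-one
reduction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear extensions}
A permutation $\sigma\in S_n$ defines a poset on $\{1,\dots,n\}$, where
$i\prec j$ when $i<j$ and $\sigma(i)<\sigma(j)$. Such posets are called
\emph{two-dimensional}. Very different permutations can give the same
number $e(P)$ of linear extensions. For example, $321$ gives an antichain
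and $3412$ gives two disjoint chains, and both posets have six linear
extensions. Can one recognize these coincidences?

Computing the two numbers is $\SP$-complete~\cite{DP}. This alone says
little, since one might be able to compare two numbers without finding
them. Chan and Pak~\cite{CP1} proved that equality cannot be decided in
$\PH$ unless $\PH$ collapses. Their argument guesses the value of a
counting function and then verifies the guess. It gives no deterministic
reduction, not even from a $\cc{coNP}$-complete problem.

The obvious upper bound is the class $\CEP$, which captures equality tests
between arbitrary $\SP$ functions. We show that this bound is tight.

\begin{thm}\label{t:LE}
Deciding whether two given two-dimensional posets have the same number of
linear extensions is $\CEP$-complete. This remains true when both posets
are also interval orders.
\end{thm}

Throughout the paper, completeness of a decision problem refers to
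deterministic polynomial time many-one reductions.

\subsection{Beyond linear extensions}
For a counting function $f$, the \emph{coincidence problem} asks whether
$f(x)=f(y)$ for given instances $x$ and~$y$. The \emph{comparison problem}
asks whether $f(x)>f(y)$. The next theorem covers every function in the
main theorem of Chan and Pak \cite[Thm~1.4]{CP1}, and keeps their numbering.

\begin{thm}[main theorem]\label{t:main}
The coincidence problem is $\CEP$-complete, and the comparison problem is
$\PP$-complete, when $f$ counts any of the following:
\begin{enumerate}
\item[(0)] perfect matchings of a simple bipartite graph,
\item[(1)] satisfying assignments of a monotone 2-CNF formula,
\item[(2)] independent sets of a planar bipartite graph,
\item[(3)] order ideals of a poset, even of height at most two,
\item[(4)] linear extensions of a two-dimensional poset, even of a
two-dimensional interval order,
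\item[(5)] matchings of a planar bipartite graph,
\item[(6)] bases of a rational matroid, even of the bicircular matroid of
a planar multigraph.
\end{enumerate}
\end{thm}

This implies the theorem of Chan and Pak, since
$\PH\subseteq\cc{P}^{\SP}\subseteq\cc{NP}^{\CEP}$ by Toda's
theorem~\cite{Toda}. For all seven functions, it also answers their
questions on $\cc{coNP}$-hardness and $\CEP$-completeness
\cite[\S6]{CP1}. The case of bicircular matroids was left open
in~\cite{CP1} even with the weaker conclusion.

Some cases have predecessors. Curticapean~\cite{Cur} proved
$\CEP$-completeness for perfect matchings in general graphs. Bannach,
Demaine, Gomez and Hecher~\cite{BDGH} wrote every $\GapP$ function as a
difference of two model counts of monotone, or of implicational, 2-CNF
formulas. Their work gives part~(1), and part~(3) without the height bound.
Our main contribution lies in parts (2), (4), (5) and~(6), and in the
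method. We deduce all parts from the following identity.

\begin{thm}\label{t:quot}
Let $f$ be as in Theorem~\ref{t:main}, and let $g\in\GapP$. Given a
word~$w$, one can compute in polynomial time four instances with
$f(x_3)>f(x_4)$ and
\begin{equation}\label{eq:quot}
g(w)\,=\,\frac{f(x_1)-f(x_2)}{f(x_3)-f(x_4)}\,.
\end{equation}
\end{thm}

The idea is as follows. Interpolation writes $g(w)$ as a linear combination
of many values of~$f$. Each value is a telescoping product of \emph{ratios}
of counts. We cannot compute these ratios, but we can do exact arithmetic
with them by gluing together the objects that carry them. An object is
glued at a single vertex or a single mark, so restrictions such as
planarity and dimension two are preserved.

Here are two consequences. The first strengthens \cite[Thm~1.2]{CP1}. The
second shows that planarity is exactly where parts (2) and~(5) become hard.

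\begin{cor}\label{c:brick}
Deciding whether two regions in $\mathbb Z^3$ have equally many tilings
with $2\times1\times1$ bricks is $\CEP$-complete.
\end{cor}

\begin{cor}\label{c:minor}
Fix a minor-closed class of graphs. The coincidence problems for
independent sets and for matchings in this class are $\CEP$-complete if the
class contains all planar graphs. Otherwise, they are in $\cc{P}$.
\end{cor}

\subsection*{Paper structure}
Section~\ref{s:def} fixes the notation. In Section~\ref{s:ratio} we prove a
general criterion for~\eqref{eq:quot}, and in Section~\ref{s:planar} we
prepare the weighted planar problems needed to apply it.
Section~\ref{s:LE} treats linear extensions. Section~\ref{s:graphs} treats
graphs and matroids, and completes the proofs. Remarks on earlier work and
open problems are collected in Section~\ref{s:fin}.

\section{Definitions and notation}\label{s:def}

\subsection*{Combinatorics}
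Graphs are simple, while multigraphs may have loops and parallel edges. We
write $\lambda(G)$, $\ma(G)$ and $\PM(G)$ for the numbers of independent
sets, matchings and perfect matchings. For a multigraph $G$, let $b(G)$ be
the number of spanning subgraphs in which every component has exactly one
cycle. Loops and pairs of parallel edges count as cycles. When every
component of $G$ contains a cycle, these subgraphs are the bases of the
\emph{bicircular matroid} of~$G$. All four functions equal $1$ on the graph
with no vertices, and are multiplicative under disjoint union.

A \emph{rational matroid} is given by a list of vectors over~$\qq$. An
\emph{interval order} is a finite family of real intervals, where
$I\prec J$ when $I$ lies entirely to the left of~$J$. Matrices of size
$2\times2$ are indexed by $\{0,1\}$, and $D(t):=\operatorname{diag}(1,t)$.

\subsection*{Complexity}
The class $\GapP$ consists of differences of two $\SP$ functions. The
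classes $\CEP$ and $\PP$ consist of the languages $\{w: g(w)=0\}$ and
$\{w:g(w)>0\}$, respectively, where $g\in\GapP$, see~\cite{FFK}. From now
on, \emph{compute} means compute in deterministic polynomial time. We write
$\#\Phi$ for the number of satisfying assignments of a 3-CNF
formula~$\Phi$. We use three known facts.

\begin{enumerate}
\item[(F1)] For $g\in\GapP$, one can compute from $w$ two 3-CNF formulas
with $g(w)=\#\Phi-\#\Phi'$. This is the parsimonious Cook--Levin theorem.
\item[(F2)] From $\Phi$ one can compute a 3-CNF formula with the same
number of satisfying assignments, whose variable--clause incidence graph is
planar \cite[\S3]{HMRS}.
\item[(F3)] From $\Phi$ one can compute an integer $k$ and a matrix $A$
with entries in $\{-1,0,1,2,3\}$, such that $\per(A)=4^k\,\#\Phi$
\cite[Lemma~3.1]{V1}.
\end{enumerate}

\section{Arithmetic of ratios}\label{s:ratio}

\subsection{Linear hardness}
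Our criterion has two hypotheses. The first one records what a typical
proof by interpolation gives.

\begin{Def}
A counting function $f$ is \emph{linearly hard} if from a 3-CNF formula
$\Phi$ one can compute instances $x_j$ and numbers $c_j\in\qq$, such that
$\#\Phi=\sum_j c_jf(x_j)$.
\end{Def}

\begin{lemma}\label{l:interp}
Fix an integer $d$ and a number field~$K$. Suppose that to every $\Phi$
corresponds a polynomial $F\in\qq[t_1,\dots,t_d]$ of degree at most $k$ in
each variable, where $k$ is polynomially bounded. Suppose that from $\Phi$
one can compute:
\begin{enumerate}
\item[(a)] a $K$-linear functional which takes the coefficient vector of
$F$ to $\#\Phi$, and
\item[(b)] sets $S_1,\dots,S_d\subset\qq$ of size $k+1$, and for each
$s\in S_1\times\dots\times S_d$ an instance $x_s$ and a number $c_s\in\qq$
with $F(s)=c_sf(x_s)$.
\end{enumerate}
Then $f$ is linearly hard.
\end{lemma}

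\begin{proof}
Lagrange interpolation writes each coefficient of $F$ as an explicit
rational combination of the $(k+1)^d$ numbers $f(x_s)$. Thus $\#\Phi$ is an
explicit $K$-linear combination of these integers. Apply to this identity
a fixed $\qq$-linear map $K\to\qq$ which sends $1$ to~$1$.
\end{proof}

\subsection{Ratio systems}
Consider a set of \emph{pointed objects}~$z$. Each has a \emph{size}, which
is polynomially related to the length of its encoding, and a \emph{ratio}
$\rho(z)\in\qq$. We assume that $\rho$ is not constant. A typical example
is a rooted graph $(G,v)$ with the ratio $f(G)/f(G-v)$.

A \emph{signal} is a quadruple $(z_1,z_2,z_3,z_4)$ of pointed objects with
$\rho(z_3)>\rho(z_4)$. Its size is the largest of the four sizes, and its
\emph{value} is
\[
\frac{\rho(z_1)-\rho(z_2)}{\rho(z_3)-\rho(z_4)}\,.
\]
Given two signals, we always denote their ratios by $p_1,\dots,p_4$ and
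$q_1,\dots,q_4$, and we put
\begin{equation}\label{eq:forms}
\begin{aligned}
L_\times&:=(p_1-p_2)(q_1-q_2),\qquad L_0:=(p_3-p_4)(q_3-q_4),\\
L_+&:=(p_1-p_2)(q_3-q_4)+(p_3-p_4)(q_1-q_2).
\end{aligned}
\end{equation}
Note that $L_0>0$. The product and the sum of the two values are
$L_\times/L_0$ and $L_+/L_0$. In each of the three forms, the monomials
$p_iq_j$ have coefficients in $\{0,\pm1\}$, and for every $i$ these
coefficients sum to zero.

\begin{Def}\label{d:system}
The pointed objects form a \emph{ratio system} for $f$ if the following
conditions hold.
\begin{enumerate}
\item[(R1)] From an instance $x$ one can compute an expression for $f(x)$
as a product, in which every factor has the form $\rho(z)$ or
$\rho(z)\pm\rho(z')$.
\item[(R2)] From $z_1,\dots,z_4$ one can compute instances with
$f(x_i)=A\rho(z_i)+B$, where $A>0$ and $B$ do not depend on~$i$.
\item[(R3)] From two signals of size at most $m$ one can compute, for each
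$L\in\{L_\times,L_+,L_0\}$, pointed objects $z_L,z'_L$ of size $O(m)$ with
$\rho(z_L)-\rho(z'_L)=\theta L$, where $\theta>0$ does not depend on~$L$.
\end{enumerate}
\end{Def}

Only the objects are computed here. The ratios and the numbers $A,B,\theta$
may be hard to find.

Condition (R2) will always hold for the same reason. The function $f$ is
multiplicative under some union operation, and
\begin{equation}\label{eq:R2}
\rho(z)+\beta\,=\,f(z^+)/f(z^-)
\end{equation}
for a fixed $\beta\in\{0,1\}$ and computable instances $z^\pm$. One then
takes $x_i$ to be the union of $z_i^+$ and the three instances $z_j^-$ with
$j\ne i$.

\begin{thm}\label{t:crit}
Let $f\in\SP$ be linearly hard and have a ratio system. Then the conclusion
of Theorem~\ref{t:quot} holds for~$f$. Consequently, the coincidence
problem for $f$ is $\CEP$-complete, and the comparison problem is
$\PP$-complete.
\end{thm}

\begin{proof}
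By (R3), there is a constant $C$ such that from two signals of size at most
$m$ we obtain signals of size at most $Cm$ for the sum and the product of
their values. Swapping $z_1$ and $z_2$ negates the value. Swapping the
pairs $(z_1,z_2)$ and $(z_3,z_4)$ inverts a positive value.

Fix pointed objects $u,v$ with $\rho(u)>\rho(v)$. The signal $(u,v,u,v)$
has value~$1$, so every fixed rational number is the value of some signal.
The value of $(z,v,u,v)$ is a fixed nonconstant affine function
of~$\rho(z)$. Hence from $z$ we can compute a signal with value~$\rho(z)$.

By (F1) and linear hardness, we can compute an expression
\[
g(w)\,=\,c_0^{-1}\sum_{j\ge1}c_jf(x_j),\qquad c_j\in\mathbb Z,\quad c_0>0.
\]
Expand every $f(x_j)$ by (R1). Write every $c_j$ as a signed sum of powers
of two, and every power of two as a product of factors $(1+1)$. The result
is a formula of polynomial size and bounded depth. Its inputs are constants
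$0,\pm1$ and numbers $\pm\rho(z)$. Its gates are sums and products of
unbounded fan-in, and one inversion of the positive number~$c_0$.

Replace each sum and product by a balanced binary tree, so that the depth
becomes $O(\log|w|)$. Evaluate this formula on signals, starting from the
inputs. The sizes grow in total by a factor $C^{O(\log|w|)}$, which is
polynomial. We have thus computed a signal with value $g(w)$, and (R2)
turns it into~\eqref{eq:quot}.

In particular, $f(x_1)-f(x_2)$ is a positive multiple of $g(w)$. This
proves both hardness claims. The problems lie in $\CEP$ and $\PP$,
respectively, because $f(x)-f(y)$ is a $\GapP$ function of the pair $(x,y)$.
\end{proof}

\section{Planar partition functions}\label{s:planar}

In this section we rewrite $\#\Phi$ as a weighted count on a planar graph.
The weights need not be positive. What matters is that they come from a
fixed finite set.

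\begin{lemma}\label{l:spin}
There is a finite set $\mathcal M\subset\mathrm{GL}_2(\qq)$ with the
following property. From $\Phi$ one can compute an integer~$k$, a plane
graph $H$ with all degrees in $\{1,2,3\}$, and matrices
$A_{uv}\in\mathcal M$ on its oriented edges, such that
\[
\#\Phi\,=\,2^kZ,\qquad\text{where}\quad
Z:=\sum_{\sigma:V(H)\to\{0,1\}}\ \prod_{uv\in E(H)}A_{uv}(\sigma_u,\sigma_v).
\]
\end{lemma}

\begin{proof}
By (F2), we may assume that the incidence graph is planar. We may also
assume that each clause consists of one, two or three literals in distinct
variables. Delete the variables which occur in no clause, and let $k$ be
their number.

For an edge from a clause $c$ to a variable $v$, put $A_{cv}(0,\cdot):=1$.
Put $A_{cv}(1,\tau):=0$ if the value $\tau$ satisfies the literal, and
$A_{cv}(1,\tau):=\pm1$ otherwise. We use the minus sign on exactly one edge
at~$c$. These matrices are invertible. The sum over $\sigma_c$ is $1$ when
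the clause is satisfied, and $1-1=0$ when it is not.

Finally, replace each variable of degree $d$ by a path on $d$ vertices with
identity matrices on its edges. Attach the $d$ old edges to these vertices
in their cyclic order.
\end{proof}

For a graph $G$ with vertex weights $w$ and edge weights~$t$, the
\emph{monomer--dimer sum} is
\[
\MD(G;w,t)\,:=\,\sum_{M}\ \prod_{uv\in M}t_{uv}\prod_{v\text{ unmatched}}w_v\,,
\]
where $M$ runs over all matchings. Let $N^\circ$ be the graph obtained from
a graph $N$ by replacing every edge with a path with seven internal
vertices. This graph is bipartite.

\begin{lemma}\label{l:MD}
There are a number field $K$ and a finite set $W\subset K$ with the
following property. From $\Phi$ one can compute a plane graph $N$ without
isolated vertices. Given any edge weights $t:E(N^\circ)\to\{\pm1,\pm2\}$,
one can then compute $w:V(N^\circ)\to W$ and $\kappa\in K$, such that
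\[
\#\Phi\,=\,\kappa\cdot\MD(N^\circ;w,t).
\]
\end{lemma}

\begin{proof}
Take $H$ from Lemma~\ref{l:spin}. Replace each vertex of degree $d\le3$ by
a clique $K_d$, with one old edge at each of its vertices. Call this plane
graph~$N$. Let $S(\sigma,x):=(-1)^{\sigma(1-x)}$, which is an invertible
matrix. Put the matrix $B:=S^{-1}A\,(S^{-1})^{T}$ on an old edge with
matrix~$A$, and put $B:=I$ on the clique edges.

Consider the $0/1$ labelings of the half-edges of $N$ with exactly one
label $1$ at each vertex. Let $Z'$ be the sum over these labelings of the
product of the corresponding entries of the matrices~$B$. Fix the labels
$x_1,\dots,x_d$ of the old half-edges at a clique. The clique then
contributes the number of perfect matchings on its vertices with $x_i=0$.
Since $d\le3$, this is $1$ if there is an even number of such vertices, and
$0$ otherwise. So it equals $\frac12\sum_{\sigma}\prod_iS(\sigma,x_i)$.
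Since $SBS^T=A$, we obtain $Z'=2^{-|V(H)|}Z$.

In $N^\circ$, give weight $0$ to the vertices of~$N$, so that they must be
matched. Consider the path replacing one edge, with edge weights
$t_0,\dots,t_7$ and internal vertex weights $w_1,\dots,w_7$. Its
contribution to the monomer--dimer sum depends on whether its first and
last edges are used, and is given by the matrix
\[
T\,=\,D(t_0)\,M(w_1)\,D(t_1)\cdots M(w_7)\,D(t_7),\qquad
M(w):=\begin{pmatrix}w&1\\1&0\end{pmatrix}.
\]
It suffices to choose the $w_i$ so that $T$ is a nonzero multiple of~$B$.

Write $M(w)=E(w)X$, where
$E(w)=\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ and
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Moving all
factors $X$ and $D(t_i)$ to the right gives
\[
T\,=\,E(u_1)\,E(u_2)^T\,E(u_3)\,E(u_4)^T\cdots E(u_7)\cdot Y.
\]
Here $u_i=\gamma_iw_i$, and both the numbers $\gamma_i\in\qq^\times$ and
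the matrix $Y\in\mathrm{GL}_2(\qq)$ depend only on the~$t_i$. A matrix of
determinant one with a nonzero lower left entry has the form
$E(u_1)E(u_2)^TE(u_3)$. If that entry is zero, it becomes nonzero after
multiplication on the right by $E(-1)^T$. Hence we can achieve $T=\nu B$
whenever $\nu^2\det B=\det Y$.

There are finitely many possibilities for $(B,t_0,\dots,t_7)$. Fix one
solution for each of them. Let $K$ be generated by the numbers $\nu$, and
let $W$ consist of $0$ and the weights used.
\end{proof}

\section{Linear extensions}\label{s:LE}

\subsection{Books}
Two intervals \emph{cross} if they intersect and neither contains the
other. A \emph{book} $B$ consists of \emph{slots} $(0,1),\dots,(N-1,N)$,
where $N\ge0$ is given in unary, and a finite multiset of \emph{wires}.
A wire is an open interval $(a,b)$ with integer endpoints
$0\le a<b\le N$. Each wire is assigned to page~$1$ or page~$2$, and wires on
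the same page do not cross.

Let $P_B$ be the interval order formed by the wires and the points
$0,1,\dots,N$, and write $e(B):=e(P_B)$. To give a linear extension is to
place each wire in one of the slots that it contains, and then to order the
wires within each slot. In particular, $e$ is multiplicative under
concatenation of books.

\begin{lemma}\label{l:dim}
The poset $P_B$ is two-dimensional.
\end{lemma}

\begin{proof}
Shrink each wire $(a,b)$ to $[a+\epsilon,b-\epsilon]$, using distinct small
values of $\epsilon$, with smaller values for longer wires. This keeps the
order. The endpoints are now distinct, and two wires on the same page are
still nested or disjoint. Regard the points $0,\dots,N$ as degenerate
intervals on page~$1$.

Map an interval $[l,r]$ to the point $(l,r)\in\mathbb R^2$ if it is on
page~$1$, and to $(r,l)$ if it is on page~$2$. The image of $[l,r]$ is
smaller than the image of $[l',r']$ in both coordinates if and only if
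$r<l'$. For intervals on different pages this is immediate. For intervals
on the same page it holds because they do not cross.
\end{proof}

\subsection{Marked books}
Fix a linear extension of $P_B$ and an interval $J$ with integer endpoints.
The \emph{load} $\ell(J)$ is the number of slots in $J$ plus the number of
wires placed in these slots. It equals the number of ways to insert a new
wire $J$ into this linear extension. Thus, if $J$ can be added to a page,
\begin{equation}\label{eq:insert}
e(B+J)\,=\,e(B)\cdot\mathbb E\,\ell(J),
\end{equation}
where the expectation is over a uniform linear extension of~$P_B$.

A \emph{marked book} is a pair $(B,t)$, where the \emph{mark}
$t\in\{0,\dots,N\}$ lies in no wire on page~$1$. Its ratio is
$\rho(B,t):=\mathbb E\,\ell((0,t))$, and its size is the total number of
slots and wires. We write $[x,n]$ for a marked book with ratio $x$ and
size~$n$. The empty book is $[0,0]$.

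There are two obvious operations. Appending slots on the right
(\emph{padding}) turns $[x,n]$ into $[x,n']$, for any $n'\ge n$.
\emph{Reflection} turns $[x,n]$ into $[n-x,n]$. We need just one more.

\begin{lemma}[gluing]\label{l:glue}
From $[l,n_1]$, $[x,n_2]$ and $[r,n_3]$ with $l+n_2+r>0$, one can compute
\[
\Bigl[\,n_1+x+\frac{l+x}{l+n_2+r}\,,\ \ n_1+n_2+n_3+1\Bigr].
\]
\end{lemma}

\begin{proof}
Reflect the first book, swap the pages of the second, and concatenate all
three. On page~$1$, add a wire $I$ from the first mark to the third. It
crosses no wire on this page. The second mark lies in no wire on page~$2$.
Swap the pages of the whole book, and keep this mark.

Let $J$ be the interval from $0$ to this mark. Before $I$ is added, we have
\[
\ell(J)=n_1+X,\qquad \ell(I)=\Lambda+n_2+R,\qquad \ell(I\cap J)=\Lambda+X,
\]
where $\Lambda,X,R$ are independent random variables with means $l,x,r$.
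There are $\ell(I)$ ways to insert~$I$. Exactly $\ell(I\cap J)$ of them
increase the load of $J$ by one. So the new ratio equals
$\mathbb E\bigl[\ell(I)\ell(J)+\ell(I\cap J)\bigr]/\,\mathbb E\,\ell(I)$.
The formula follows, since $\ell(I)$ and $\ell(J)$ are independent.
\end{proof}

\begin{lemma}[addition]\label{l:add}
From $[x,m]$ and $[y,m]$ with $m\ge1$, one can compute
$[\gamma+\delta(x+y),\,24m]$, where $\gamma$ and $\delta>0$ depend only
on~$m$.
\end{lemma}

\begin{proof}
Gluing $[v,n]$, $[u,k]$ and the reflection $[n-v,n]$ gives
\begin{equation}\label{eq:lin}
\Bigl[\,n+\frac{(n+k+1)\,u+v}{n+k}\,,\ \ 2n+k+1\Bigr].
\end{equation}
When the middle book is empty, this turns $[v,n]$ into $[n+v/n,\,2n+1]$.
Apply this special case to $x$ twice, first after padding to size~$3m$, and
then after padding to size~$7m$. Apply it to $[y,m]$ once. We obtain
$[u,14m+1]$ and $[v,2m+1]$, where
\[
u=7m+\frac37+\frac{x}{21m^2}\,,\qquad v=m+\frac ym\,.
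\]
Pad these books to sizes $k=18m-1$ and $n=3m$, and apply~\eqref{eq:lin}.
Both $x$ and $y$ receive the coefficient $\delta=1/(m(21m-1))$.
\end{proof}

\begin{lemma}[multiplication]\label{l:mult}
From $[x,m]$ and $[y,m]$ with $m\ge1$, one can compute
$[\alpha x-\beta xy,\,4m+3]$, where $\alpha$ and $\beta>0$ depend only
on~$m$.
\end{lemma}

\begin{proof}
Let $h:=2m$. Gluing $[0,0]$, $[m-y,h]$ and $[0,0]$ gives $[r,h+1]$, where
$r=(m-y)(1+1/h)$. Next, gluing $[y,m]$, $[0,0]$ and $[r,h+1]$ gives
$[s,3m+2]$, where
\[
m+s\,=\,h+\frac{y}{y+r}\,=\,h+\frac{hy}{m(h+1)-y}\,=\,\frac{hm(h+1)}{m(h+1)-y}\,.
\]
Finally, gluing $[0,0]$, $[x,m]$ and $[s,3m+2]$ gives size $4m+3$ and ratio
\[
x+\frac{x}{m+s}\,=\,\Bigl(1+\frac1h\Bigr)x-\frac{xy}{hm(h+1)}\,.\qedhere
\]
\end{proof}

\begin{prop}\label{p:LE-system}
Marked books form a ratio system for the function $e$ on books.
\end{prop}

\begin{proof}
Let $(s,t)$ be a longest wire of~$B$. After swapping the pages if
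necessary, it lies on page~$1$. Let $B'$ be the book without it. Both $s$
and $t$ are valid marks of~$B'$, and \eqref{eq:insert} gives
\[
e(B)\,=\,e(B')\,\bigl(\rho(B',t)-\rho(B',s)\bigr).
\]
A book without wires has $e=1$, so (R1) follows by induction.

For (R2), let $B^+$ be obtained from $(B,t)$ by adding one slot on the
left, and then a wire on page~$1$ from the new left end to the mark. Then
$\rho(B,t)+1=e(B^+)/e(B)$, which is~\eqref{eq:R2}.

For (R3), pad all eight books to size~$m$. Lemma~\ref{l:mult} gives books
of equal size with ratios $\psi_{ij}=\alpha p_i-\beta p_iq_j$. Let
$L=\sum c_{ij}\,p_iq_j$ be one of the forms~\eqref{eq:forms}. Since
$\sum_jc_{ij}=0$, we have $\beta L=-\sum c_{ij}\psi_{ij}$. This is a
difference of two sums, each with four terms for $L_+$ and with two terms
for $L_\times$ and~$L_0$. In the latter cases, add two copies of
$\psi_{11}$ to both sums. Two rounds of Lemma~\ref{l:add} turn a sum
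$\Sigma$ of four terms into a book of size $O(m)$ with ratio
$\gamma'+\delta'\Sigma$, where $\gamma'$ and $\delta'>0$ depend only
on~$m$. Thus (R3) holds with $\theta=\beta\delta'$.
\end{proof}

\subsection{Linear hardness}
The reduction in~\cite{DP} works modulo primes, so it does not give linear
hardness. Instead, we find a monomer--dimer sum inside $e(B)$, viewed as a
polynomial in the endpoints of the wires.

\begin{lemma}\label{l:cycles}
Let $B$ have wires $I_1,\dots,I_k$, and let $|\cdot|$ denote the length.
Then
\[
e(B)\,=\,\sum_{\pi\in S_k}\ \prod_{C\text{ a cycle of }\pi}\
\Bigl|\,\bigcap_{i\in C}I_i\,\Bigr|.
\]
\end{lemma}

\begin{proof}
A finite set has as many linear orders as permutations. So $e(B)$ counts
placements of the wires in slots, together with a permutation of the wires
in each slot. Equivalently, one first chooses $\pi\in S_k$, and then a
common slot for each of its cycles.
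\end{proof}

A \emph{layout} is a family of intervals with distinct endpoints, divided
into two pages with no crossings within a page, together with labels
$c_I\in\{0,1,2\}$. Only the relative order of the endpoints matters. The
\emph{graph} of a layout has the intervals as its vertices. Two intervals
are adjacent when they cross and have different labels.

\begin{lemma}\label{l:layout}
From a plane graph $N$ without isolated vertices, one can compute a layout
whose graph is~$N^\circ$.
\end{lemma}

\begin{proof}
Layouts can be placed side by side, so assume that $N$ is connected. Take
the boundary of a thin neighborhood of a spanning tree. This simple closed
curve crosses each non-tree edge twice. Push a small part of it across each
tree edge, so that these edges are also crossed twice. At each vertex, push
the curve into one corner between consecutive edges, until it passes
through the vertex. Every edge now consists of three arcs, which lie
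inside, outside and inside the curve.

Cut the curve at a generic point and straighten it. Each arc becomes the
interval between its ends. Put the inner arcs on page~$1$ and the outer
arcs on page~$2$, all with label~$0$. Arcs on the same page do not cross,
by planarity.

At each vertex, separate the ends of its arcs slightly, without creating
crossings. Cover these ends by a short interval on page~$2$ with label~$1$.
Replace each point where an edge crosses the curve by six nearby points
\[
l\ <\ (\text{end of the inner arc})\ <\ l'\ <\ r\ <\
(\text{end of the outer arc})\ <\ r'.
\]
Put $(l,r)$ on page~$2$ with label~$1$, and $(l',r')$ on page~$1$ with
label~$2$.

A short interval crosses exactly those intervals which have an end inside
it. All of them lie on the other page and have a different label. Two arcs
are never adjacent, since they have the same label. So the short interval
at a vertex represents this vertex, and the three arcs and four short
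intervals along an edge form the seven internal vertices of a path.
\end{proof}

\begin{prop}\label{p:LE-hard}
The function $e$ on books is linearly hard.
\end{prop}

\begin{proof}
Take $N$ from Lemma~\ref{l:MD} and its layout from Lemma~\ref{l:layout}.
Let $k$ be the number of intervals. For adjacent intervals $I,J$, where $I$
starts first, put $t_{IJ}:=c_I-c_J\in\{\pm1,\pm2\}$. Lemma~\ref{l:MD} now
gives weights $w_I\in W$ with $\#\Phi=\kappa\cdot\MD(N^\circ;w,t)$.

Introduce variables $T$, $s$ and $u_\omega$, where $\omega\in W$. Their
number is a constant. Suppose the $j$-th endpoint from the left belongs to
the interval~$I$. Place it at
\[
jT+c_Is\quad\text{if it is a left endpoint,}\qquad
jT+c_Is+u_{w_I}\quad\text{if it is a right endpoint.}
\]
For integers $0\le s,u_\omega\le k$ and $3k+1\le T\le4k+1$, this preserves
the order of the endpoints and gives a book of size $O(k^2)$. On this grid,
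each factor in Lemma~\ref{l:cycles} is a fixed linear form in the
variables. Thus the numbers of linear extensions of these books are the
values of one polynomial $F(T,s,u)$ of degree at most~$k$.

Set $T=0$. Give the variable $s$ weight two, and each $u_\omega$ weight
one. The factors become the following.
\begin{itemize}
\item A fixed point $I$ gives $u_{w_I}$, of weight one.
\item A $2$-cycle of crossing intervals $I,J$, where $I$ starts first,
gives $(c_I-c_J)s+u_{w_I}$.
\item Any other $2$-cycle gives zero or a term of weight one.
\item A longer cycle gives terms of weight at most two.
\end{itemize}
No cycle has weight larger than its length, and equality is possible only
for fixed points and for edges of~$N^\circ$. Therefore, the part of
$F(0,s,u)$ of weight~$k$, evaluated at $s=1$ and $u_\omega=\omega$, equals
$\MD(N^\circ;w,t)$. Now Lemma~\ref{l:interp} applies.
\end{proof}

\section{Graphs and matroids}\label{s:graphs}

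In this section the pointed objects are rooted graphs, and the size is the
number of vertices plus the number of edges. In the first two subsections
we use only two operations. To \emph{merge} two rooted graphs is to
identify their roots. To \emph{extend} a rooted graph is to add a new root
adjacent to the old one. Both operations keep graphs planar and bipartite.

A rational function of the eight ratios $p_i,q_j$ is called
\emph{attainable} if it is the ratio produced by a fixed sequence of these
operations, applied to copies of the eight inputs and to single vertices.
The resulting graph automatically has size~$O(m)$.

\subsection{Independent sets}

\begin{prop}\label{p:IS}
The function $\lambda$ on planar bipartite graphs has a ratio system and is
linearly hard.
\end{prop}

\begin{proof}
Put $\rho(G,v):=\lambda(G)/\lambda(G-v)-1$. A single vertex has ratio~$1$.
Deleting the vertices one at a time gives (R1), and \eqref{eq:R2}
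gives~(R2). Merging multiplies the ratios, and extending takes $\rho$ to
$1/(1+\rho)$.

List the sixteen monomials $p_iq_j$ in any order as $\mu_1,\dots,\mu_{16}$,
and put $S_k:=1+\mu_1+\dots+\mu_k$. We have
\[
\frac{S_k}{S_{k+1}}=\frac1{1+\mu_{k+1}\cdot(1/S_k)}\qquad\text{and}\qquad
\frac1{S_{k+1}}=\frac{S_k}{S_{k+1}}\cdot\frac1{S_k}\,.
\]
Starting with $S_0=1$, we see by induction that all these functions are
attainable. Hence so is $S_k/S_{16}$. Since the order was arbitrary,
$(1+\Sigma)/S_{16}$ is attainable for every sum $\Sigma$ of distinct
monomials $p_iq_j$. Each form in \eqref{eq:forms} is a difference of two
such sums, so (R3) holds with $\theta=1/S_{16}$.

For linear hardness, assign \emph{activities} to the vertices, and weight
an independent set by the product of the activities of its elements. Let
$Q=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. A path with
internal activities $y_1,\dots,y_r$ contributes the matrix
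$QD(y_1)\cdots QD(y_r)\,Q$, indexed by the states of its two ends.

We claim that the matrices $QD(y)$, $y\in\qq^\times$, generate
$\mathrm{PGL}_2(\qq)$ as a monoid. Indeed, $R:=QD(-1)$ satisfies $R^3=-I$,
and $R^2QD(y)=-D(-y)$. So this monoid is the group generated by $R$ and the
diagonal matrices. It contains
$QD(y)Q^{-1}=\left(\begin{smallmatrix}y&1-y\\0&1\end{smallmatrix}\right)$,
and thus all invertible upper triangular matrices. Together with~$Q$, these
generate the whole group.

For each $A\in\mathcal M$, fix an expression of $AQ^{-1}$ as a product of
$r$ generators, up to a scalar. Multiplying by $R^3$ if necessary, we can
make $r$ odd. Replace each edge of the graph $H$ in Lemma~\ref{l:spin} by
the corresponding path, and give activity $1$ to the old vertices. The new
graph is planar and bipartite, and its activities come from a fixed finite
set. Its weighted count of independent sets is a known nonzero rational
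multiple of~$\#\Phi$.

Treat each of the finitely many activities as a variable. Attaching $j$
leaves to a vertex has the effect of giving it activity $2^{-j}$ and
multiplying the count by~$2^j$. So Lemma~\ref{l:interp} applies.
\end{proof}

\subsection{Matchings}

\begin{prop}\label{p:ma}
The function $\ma$ on planar bipartite graphs has a ratio system and is
linearly hard.
\end{prop}

\begin{proof}
Attaching $j$ leaves to a vertex has the effect of giving it weight $1+j$
in the monomer--dimer sum. Linear hardness now follows from
Lemma~\ref{l:MD} with $t\equiv1$, and from Lemma~\ref{l:interp} with one
variable for each element of~$W$.

Put $\rho(G,v):=\ma(G)/\ma(G-v)-1$. A single vertex has ratio~$0$, and a
single edge has ratio~$1$. Conditions (R1) and (R2) hold as before. Merging
adds the ratios, and extending takes $\rho$ to $1/(1+\rho)$.

Let $\cA$ be the set of functions $h$ such that $nh$ is attainable for some
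integer $n\ge1$. It contains $1$ and the eight ratios, and is closed under
nonnegative rational linear combinations. Let $\cA^+:=\qq_{>0}+\cA$. We
make two observations.

\smallskip
(i) \emph{The reciprocal of a function in $\cA^+$ lies in~$\cA$.} Indeed,
$1/(c+h)=n/\bigl(1+(nc-1)+nh\bigr)$. Here we choose $n$ so that $nc$ is a
positive integer and $nh$ is attainable.

\smallskip
(ii) \emph{If $h\in\cA$ and $\alpha,\beta,\gamma,\delta\in\qq_{>0}$, then
$(\alpha h+\beta)/(\gamma h+\delta)\in\cA^+$.} If
$\alpha\delta\le\beta\gamma$, this function is $\alpha/\gamma$ plus a
nonnegative multiple of $1/(h+\delta/\gamma)$. Otherwise, subtract a
positive rational so small that all four coefficients stay positive. The
result is the reciprocal of a function of the first kind, and (i) applies.

\smallskip
Call a function $u$ \emph{good} if $h=(1+\epsilon u)/(1-\epsilon u)$ lies
in $\cA$ for some $\epsilon\in\qq_{>0}$. In this case, for every rational
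$0<\eta<\epsilon$, the function
\[
X\,:=\,\frac{1+\eta u}{1-\eta u}\,=\,
\frac{(\epsilon+\eta)h+(\epsilon-\eta)}{(\epsilon-\eta)h+(\epsilon+\eta)}
\]
and its reciprocal lie in $\cA^+$ by~(ii). In particular,
$1+\eta u=2/(1+X^{-1})\in\cA$. Let $v$ be another good function, and define
$Y$ in the same way, with a common small~$\eta$. By~(i), we have
\begin{equation}\label{eq:SP}
\frac{1+\eta^2uv}{1-\eta^2uv}\,=\,\frac{1+XY}{X+Y}\,=\,
\frac1{X+Y}+\frac1{X^{-1}+Y^{-1}}\ \in\ \cA.
\end{equation}
Thus products of good functions are good.

If $p$ is one of the eight ratios, then $1/(1+p)$ and $p/(1+p)$ are good,
by (ii) with $\epsilon=1/2$. Hence every $p_iq_j/\Pi$ is good, where
$\Pi:=\prod_{k=1}^4(1+p_k)(1+q_k)$. So there are constants $n$ and $\eta$
such that all sixteen functions $n(1+\eta\,p_iq_j/\Pi)$ are attainable. For
a form in~\eqref{eq:forms}, merge the graphs corresponding to its positive
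monomials, and separately those corresponding to its negative monomials.
The constant terms cancel in the difference, and (R3) holds with
$\theta=n\eta/\Pi$.
\end{proof}

\subsection{Perfect matchings}

\begin{prop}\label{p:PM}
The function $\PM$ on bipartite graphs has a ratio system and is linearly
hard.
\end{prop}

\begin{proof}
An edge of positive integer weight $j$ can be replaced by $j$ paths of
length three, without changing the weighted number of perfect matchings.
Replace the entry $-1$ in (F3) by a variable. Lemma~\ref{l:interp} gives
linear hardness.

A pointed object is a $0/1$ matrix $A$ with ones on the diagonal, together
with an index~$v$. We view it as a rooted digraph with a loop at every
vertex, so that $\per(A)$ counts its cycle covers. Put
$\rho(A,v):=\per(A)/\per(A-v)$. Then \eqref{eq:R2} holds. If a bipartite
graph has a perfect matching, we can find one and move it to the diagonal.
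Deleting the vertices one at a time then gives~(R1). Otherwise, we write
$0=\rho(z)-\rho(z)$.

Let $E$ be a set of pairs $(i,j)$. Take a new root with a loop. For each
$(i,j)\in E$, take fresh copies of the six inputs other than those with
ratios $p_i$ and~$q_j$. Add a directed cycle through their six roots and
the new root. In a cycle cover, the new root lies on its loop or on one of
these cycles. So the new ratio is $1+\theta\sum_{(i,j)\in E}p_iq_j$, where
$\theta=\prod_{k=1}^4(p_kq_k)^{-1}$. This gives~(R3).
\end{proof}

\subsection{Bicircular matroids}
Here the instances are planar multigraphs in which every component contains
a cycle. We also use edge weights. In that case $b(G)$ denotes the sum over
all bases of the product of the weights of their edges.

\begin{prop}\label{p:bic}
The function $b$ on these multigraphs has a ratio system and is linearly
hard.
\end{prop}

\begin{proof}
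We start with hardness. Apply Lemma~\ref{l:MD} with $t\equiv-1$. Replace
each edge of $N^\circ$ by two parallel edges of weights $1$ and~$\tau$, and
add a loop of weight $w_v$ at each vertex~$v$. Let $\tau=-1$. The bases
which use exactly one edge from some parallel pair cancel, by switching the
edge in the first such pair. In the remaining bases, each component is a
single loop or a single parallel pair. So the weighted count is
$\MD(N^\circ;w,t)$.

A loop of weight $j\ge1$ can be replaced by $j$ loops. If an edge is
replaced by a path of length~$j$, then a basis contains all edges of this
path or misses exactly one. This has the effect of giving the edge weight
$1/j$ and multiplying the count by~$j$. So Lemma~\ref{l:interp} applies,
with the variable $\tau$ and one variable for each element of~$W$.

\smallskip
For a set $S$ of vertices, define $G/S$ as follows. Delete $S$ and all
edges within~$S$, and turn each edge from $S$ to a vertex $v\notin S$ into
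a loop at~$v$. Then $b(G/r)$ counts the spanning subgraphs of $G$ in which
the component of $r$ is a tree, and all other components have exactly one
cycle. If $G$ is an instance, then so is $G/r$. Put
$\rho(G,r):=b(G)/b(G/r)$. Conditions (R1) and (R2) follow as before.

Suppose we attach $(G,r)$ to another multigraph by identifying $r$ with a
vertex~$v$. The cycle in the component of $v$ lies on exactly one of the
two sides. So the effect is to add a loop of weight $\rho(G,r)$ at~$v$, and
to multiply the count by $b(G/r)$. In particular, merging adds the ratios,
and we may use loops whose weights are sums of input ratios. Put
\[
\bar p_1:=p_1+p_4\,,\qquad \bar p_2:=p_2+p_3\,,\qquad \bar p_3:=p_2+p_4\,,
\]
and define $\bar q_l$ similarly. Since $p_1-p_2=\bar p_1-\bar p_3$ and
$p_3-p_4=\bar p_2-\bar p_3$, each form in \eqref{eq:forms} is a fixed
integer combination of the nine products $(\bar p_k+4)(\bar q_l+4)$.

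Let $H$ consist of a central vertex $o$ and six triangles $\Delta_k$ and
$\Delta'_l$, where $1\le k,l\le3$. The vertices of $\Delta_k$ are numbered
modulo~$3$, and vertex $i$ has a loop of weight~$\bar p_i$. Vertex $k+1$ is
joined to~$o$, while vertices $k$ and $k+2$ each have one extra loop of
weight~$1$. Define $\Delta'_l$ in the same way, using the
weights~$\bar q_i$.

Fix $k$ and~$l$. Let $u$ be vertex $k+2$ of~$\Delta_k$, and let $v$ be
vertex $l+2$ of~$\Delta'_l$. Add a new root~$r$. Define $H_u$, $H_v$ and
$H_{uv}$ by replacing the extra loop at~$u$, at~$v$, or at both, with an
edge to~$r$. These multigraphs are planar, since $H$ is outerplanar. They
stay planar when the inputs are attached in place of the weighted loops.
Note that $H_u/r=H_v/r=H_{uv}/r=H$.

Let $H'$ be $H$ without these two extra loops. Consider the spanning
subgraphs of $H'$ in which one component is a tree, and all others have
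exactly one cycle. Let $Z_u$, $Z_v$ and $Z_{uv}$ be the total weights of
those where the tree contains~$u$, contains~$v$, or contains both. Sorting
the bases by their edges at~$r$, we get
\[
b(H_u)=b(H')+Z_v\,,\quad b(H_v)=b(H')+Z_u\,,\quad
b(H_{uv})=2b(H')+Z_u+Z_v-Z_{uv}\,.
\]
Therefore, $\rho(H_u,r)+\rho(H_v,r)-\rho(H_{uv},r)=Z_{uv}/b(H)$.

To find $Z_{uv}$, fix the path $\gamma$ from $u$ to $v$ in the tree. This
gives $Z_{uv}=\sum_\gamma b(H/\gamma)$. Every such path passes through~$o$.
In $\Delta_k$ it either visits vertex~$k$, or leaves this vertex alone with
loops of total weight $\bar p_k+3$. The same holds in~$\Delta'_l$. Thus
\[
Z_{uv}\,=\,(\bar p_k+4)\,(\bar q_l+4)\,b(\Delta)^2\,b(\Delta')^2,
\]
where $\Delta$ and $\Delta'$ are triangles with loops of weights
$\bar p_i+1$ and $\bar q_i+1$. The positive number
$\theta:=b(\Delta)^2b(\Delta')^2/b(H)$ does not depend on $k$ and~$l$.
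Hence each $\theta L$ is a fixed integer combination of ratios of objects
of size~$O(m)$. Merging the positive terms, and separately the negative
terms, gives~(R3).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{t:LE}, \ref{t:main} and~\ref{t:quot}]
All functions in Theorem~\ref{t:main} are in $\SP$, which gives membership
in $\CEP$ and~$\PP$. For parts (0), (2) and~(5), apply
Theorem~\ref{t:crit} to Propositions~\ref{p:PM}, \ref{p:IS} and~\ref{p:ma}.
For part~(4), and thus for Theorem~\ref{t:LE}, apply it to
Propositions~\ref{p:LE-system} and~\ref{p:LE-hard}, and use
Lemma~\ref{l:dim}.

Parts (1) and (3) follow from part~(2) by parsimonious reductions. The
complements of independent sets of $G$ are the satisfying assignments of
$\bigwedge_{uv\in E(G)}(x_u\vee x_v)$, where we take one variable for each
vertex. A bipartite graph is also the comparability graph of a poset of
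height at most two. Its independent sets are the antichains, and these are
in bijection with the order ideals.

For part~(6), apply Theorem~\ref{t:crit} to Proposition~\ref{p:bic}. It
remains to recall why the bicircular matroid of a multigraph on a vertex
set $V$ is rational. Represent the $j$-th edge $uv$ by the vector
$\mathbf e_u-\pi_j\mathbf e_v\in\qq^V$, where $\pi_j$ is the $j$-th prime.
A set of $|V|$ edges can give a basis of $\qq^V$ only if each of its
components has exactly one cycle. In that case, expanding the determinant
along leaves reduces it to the cycles. Up to sign, a cycle contributes the
difference of the products of two disjoint sets of primes, not both empty.
This difference is nonzero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:brick}]
By part~(0), it suffices to turn a $0/1$ matrix $A=(a_{ij})$ of size
$n\ge1$ into a region with $\per(A)$ tilings. For each row~$i$, take the
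line of cubes $(x,2i,0)$, where $2\le x\le2n$. For each column~$j$, take
the line of cubes $(2j,y,3)$, where $2\le y\le 2n$. Whenever $a_{ij}=1$,
join these two lines by the cubes $(2j,2i,1)$ and $(2j,2i,2)$.

Each line has $n$ cubes in even positions and $n-1$ in odd positions, and
only the former have neighbors outside the line. So in every tiling exactly
one brick leaves each line, and this brick determines the tiling of the
rest of the line. The two cubes of a connector either form one brick, or
are both paired with cubes of the lines. The connectors of the second kind
form a perfect matching, and this is a bijection.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:minor}]
The first case follows from parts (2) and~(5). A minor-closed class which
omits a planar graph has bounded treewidth~\cite{RS}. On such a class, both
$\lambda$ and $\ma$ can be computed in polynomial time~\cite{ALS}.
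\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{Ratios}
Kravitz and Sah~\cite{KS} used continued fractions to build small posets
with a prescribed number of linear extensions. Chan and Pak developed
operations on the ratios $e(P)/e(P-x)$ in~\cite{CP2,CP3}, and used them to
verify guessed values. Our ratio systems owe much to these constructions.
The difference is that we evaluate whole formulas on ratios which remain
unknown. In particular, we need no result on which integers occur as values
of~$f$. This is why part~(6) does not depend on the conjecture
in~\cite{CP1} that the number of bases of bicircular matroids is a concise
function. Identity~\eqref{eq:SP} is familiar from the series--parallel
synthesis of electrical networks, cf.~\cite{BD}.

\subsection{Interpolation}
The $\SP$-hardness of the counting problems themselves is known, see
\cite{V1,Jer,Vad,DP,GN}. We gave new proofs because we need the reductions
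to be linear. Simulating weights by gadgets and interpolating is standard.
The change of basis in Lemma~\ref{l:MD} is a holographic transformation in
the sense of Valiant~\cite{V2}. Gim\'enez and Noy~\cite{GN} were the first
to reduce perfect matchings to bases of bicircular matroids. Two-page
drawings of subdivided planar graphs go back to~\cite{BK}.

For general interval orders, Loots~\cite{Loo} recently gave an expansion of
$e(P)$ closely related to Lemma~\ref{l:cycles}. He showed that computing
$e(P)$ is equivalent to computing certain permanents, whose hardness is
proved in a preprint of Liu and Meng~\cite{LM}. These are Turing reductions
between counting problems.

\subsection{The role of the hypotheses}
Linear hardness alone is not enough in Theorem~\ref{t:crit}. An example of
Panova, presented in \cite[\S6]{CP1}, adds to $\per(A)$ a large, easily
computed number which encodes~$A$. This function is linearly hard. It is
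also injective, so its coincidence problem is trivial.

Similarly, the denominator in \eqref{eq:quot} cannot always be removed. The
parity of a permanent can be computed in polynomial time, so an identity
$g(w)=\PM(G)-\PM(G')$ for all $g\in\GapP$ would imply
$\oplus\cc{P}=\cc{P}$.

\subsection{Verification problems}
Our reductions give no way to compute either of the two numbers being
compared. So they do not settle the complexity of comparing one count with
a given integer.

\begin{question}
Given a two-dimensional poset $P$ and an integer $k$ in binary, is it
$\CEP$-complete to decide whether $e(P)=k$?
\end{question}

We also do not know whether parts (2) and (5) of Theorem~\ref{t:main} hold
for planar bipartite graphs of maximum degree three. Merging raises the
degree of the root, so different constructions would be needed.

\end{document}
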